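\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\calH}{\mathscr{H}}
\newcommand{\boldeta}{\boldsymbol{\eta}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\rmint}{int}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[A short proof of $C^1$ regularity]{A short proof of the $C^1$ regularity of almost minimizing sets in uniformly convex Banach spaces}
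\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Pauw, Lemenant and Millot on the $C^1$ regularity of almost minimizing connected sets in uniformly convex Banach spaces. It uses neither a monotonicity formula nor a height bound, and it yields explicit constants under fewer hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about connected sets that nearly minimize length in a Banach space $X$. Such sets arise from the \emph{weighted Steiner problem}
\[
\min\left\{\int_C w\,d\calH^1 : F\subset C\subset X,\ C\text{ compact and connected}\right\},
\]
where $F$ is finite and $w$ is uniformly continuous and lies between two positive constants. Since $w$ is nearly constant on small balls, a solution $C$ satisfies
\[
\calH^1(C\cap B(x,r))\leq(1+\xi(r))\,\calH^1(C'\cap B(x,r))
\]
whenever the ball is centered on $C$ and avoids $F$, and $C'$ is a compact connected set that agrees with $C$ outside the ball. Here $\xi(r)\to0$ as $r\to0$. Sets with this property are called \emph{almost minimizing}, after F.J.~Almgren \cite{Alm}.

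In Euclidean space, with $\xi(r)=cr^\alpha$, F.~Morgan \cite{Mor} showed that one dimensional almost minimizing sets consist of $C^{1,\alpha/2}$ curves; other treatments are in \cite{Dav,Mei,Lem}. T.~De~Pauw, A.~Lemenant and V.~Millot \cite[Theorem 5.5]{DLM} considered a uniformly convex space $X$, with modulus of convexity $\delta_X$, under the Dini condition
\[
\omega(r):=\int_0^r\delta_X^{-1}(\xi(t))\,\frac{dt}{t}<\infty .
\]
They proved that if the length of $C$ in a small ball centered on $C$ is close to the diameter of the ball, then in a concentric ball of comparable size $C$ coincides with a $C^1$ curve, whose tangent has a modulus of continuity controlled by $\omega$. Their argument first finds a Lipschitz curve by means of an almost monotonicity formula. It then establishes a substitute for the Pythagorean theorem, deduces that the curve stays near a line at every scale, and uses these lines to compare difference quotients. We prove the theorem without any of these steps.

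In Section \ref{sec.curve} we find the curve. If a sphere of radius $r$ centered on $C$ meets $C$ in at most two points, then the length of $C$ inside it is not much more than $2r$. Across the other radii, this length grows at rate at least $3$. Hence the bound
\[
\calH^1(C\cap B(x,r))\leq\tfrac{14}{5}\,r
\]
passes from one radius to all smaller ones with no loss at all, Lemma \ref{persist}. As $14/5<3$, the set $C$ cannot branch, and it must be a curve, Theorem \ref{curve}. The two observations on spheres already occur in the proof of \cite[Theorem 4.6]{DLM}, and our competitors and branching argument are variants of those in \cite[Theorems 4.4 and 5.5]{DLM}. The point here is that they suffice. Neither monotonicity, nor the existence of densities, nor a Dini condition is needed at this stage.

In Section \ref{sec.reg} we differentiate an arclength parametrization $\gamma$ of the curve. The vectors
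\[
u=\frac{\gamma(t+h)-\gamma(t)}{h},\qquad v=\frac{\gamma(t)-\gamma(t-h)}{h}
\]
lie in the unit ball, and comparing an arc with its chord gives $\|u+v\|\geq2-3\xi(h)$. The definition of $\delta_X$ then bounds $\|u-v\|$. This is a bound on the second differences of $\gamma$, and a dyadic summation yields the regularity Theorem \ref{main}. The idea of applying uniform convexity to velocities and summing over dyadic scales was used by A.~Rasila and J.~Talponen \cite[Theorem 3.1]{RT}, for weighted geodesics and $\delta_X$ of power type; see also \cite{RTZ}. For related arguments on geodesics in finite dimensions, see E.~Calabi and P.~Hartman \cite{CH}, and A.~Lytchak and A.~Yaman \cite{LY}. The passage from second differences to derivatives is classical \cite{Mar,Zyg}, and we include its proof.

Section \ref{sec.radius} is not part of the proof. It settles a point in the wording of \cite[Theorem 5.5]{DLM}, namely whether the part of the curve inside a ball of \emph{prescribed} radius is connected. We use no result of \cite{DLM}; the proof of Theorem \ref{main} relies only on the textbook facts recalled in \ref{curves} and \ref{eilenberg}.

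\section{Preliminaries}

\begin{Empty}[Notation]
Throughout, $X$ is a real Banach space of dimension at least $2$, $B(x,r)$ is a closed ball, $B_X=B(0,1)$, and $\calH^1$ is the one dimensional Hausdorff measure of the norm. Given a compact set $C\subset X$ with $\calH^1(C)<\infty$, we write
\[
\ell(x,r)=\calH^1(C\cap B(x,r)),\qquad N(x,r)=\card(C\cap\bdry B(x,r)),
\]
and $\ell(x,0)=0$.
\end{Empty}

\begin{Empty}[Curves]\label{curves}
A \emph{curve} is a homeomorphic image of $[0,1]$. We use two facts from \cite[Chapter 4]{AT}. First, a curve $\Gamma$ with $\calH^1(\Gamma)<\infty$ has an \emph{arclength parametrization}, that is, a $1$-Lipschitz homeomorphism $\gamma$ from a compact interval onto $\Gamma$ with $\calH^1(\gamma([s,t]))=t-s$ for $s\leq t$. Second, in a compact connected set $C$ with $\calH^1(C)<\infty$, any two distinct points are the endpoints of a curve contained in $C$ \cite[4.4.7]{AT}. In particular, unless $C$ is a singleton, $\ell(x,r)>0$ for all $x\in C$ and $r>0$.

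We say that $\Gamma$ is $C^1$ if $\gamma$ is $C^1$ up to the endpoints; in that case $\|\gamma'\|\equiv1$.
\end{Empty}

\begin{Empty}[Eilenberg's inequality]\label{eilenberg}
For a $1$-Lipschitz real function $f$ on a metric space $A$, the upper integral of $t\mapsto\card f^{-1}\{t\}$ is at most $\calH^1(A)$ \cite[2.10.25]{Fed}. Taking for $f$ the distance to $x$ we get
\begin{equation}\label{eq.eil}
\int^*_{(s,r)}N(x,t)\,dt\leq\ell(x,r)-\ell(x,s),\qquad0\leq s\leq r .
\end{equation}
\end{Empty}

\begin{Empty}[Gauges]
A \emph{gauge} on $(0,r_0]$ is a nonnegative nondecreasing function $\beta$ with $\beta(0+)=0$. It is \emph{Dini} if its \emph{mean slope} $\omega(r)=\int_0^r\beta(t)t^{-1}dt$ is finite. Since $\beta(s)\log2\leq\int_s^{2s}\beta(t)t^{-1}dt$ and $\log2>2/3$, we then have
\begin{equation}\label{eq.dini}
\sum_{k=1}^\infty\beta(2^{-k}r)\leq\tfrac32\,\omega(r).
\end{equation}
\end{Empty}

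\begin{Empty}[Almost minimizing sets]
Let $U\subset X$ be open, let $\xi$ be a gauge on $(0,r_0]$, and let $C\subset X$ be compact and connected with $\calH^1(C)<\infty$. Call a ball $B=B(x,r)$ \emph{admissible} if $x\in C$, $0<r\leq r_0$ and $B\subset U$. A \emph{competitor} in $B$ is a compact connected set $C'$ with $C'\setminus B=C\setminus B$. As in \cite{DLM}, $C$ is \emph{$(\xi,r_0)$ almost minimizing in $U$} if
\[
\ell(x,r)\leq(1+\xi(r))\,\calH^1(C'\cap B)
\]
for all admissible balls $B=B(x,r)$ and all competitors $C'$ in $B$.
\end{Empty}

\begin{Empty}[The modulus of convexity]
For $0\leq\veps\leq2$ and $t\geq0$ let
\begin{align*}
\delta_X(\veps)&=\inf\{1-\tfrac12\|u+v\| : u,v\in B_X,\ \|u-v\|\geq\veps\},\\
\delta_X^{-1}(t)&=\sup\{\veps\in[0,2] : \delta_X(\veps)\leq t\}.
\end{align*}
The space $X$ is \emph{uniformly convex} if $\delta_X(\veps)>0$ for $\veps>0$. All we need to know about $\delta_X$ is that
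\begin{equation}\label{eq.uc}
u,v\in B_X\ \text{ and }\ \|u+v\|\geq2-4t\quad\Longrightarrow\quad\|u-v\|\leq2\,\delta_X^{-1}(t).
\end{equation}
This is a form of the well known monotonicity of $\delta_X(\veps)/\veps$ \cite[Section 1.e]{LT}. To check it, write $u+v=\|u+v\|e$ with $\|e\|=1$. The vectors $(u+e)/2$ and $(v+e)/2$ lie in $B_X$, and their sum has norm $1+\frac12\|u+v\|\geq2-2t$. Thus $\delta_X(\frac12\|u-v\|)\leq t$.

Taking $\|u\|=1$ and $v=0$ in \eqref{eq.uc} shows that
\begin{equation}\label{eq.quarter}
\delta_X^{-1}(1/4)\geq1/2 .
\end{equation}
\end{Empty}

\section{Almost minimizing sets of small density are curves}\label{sec.curve}

\begin{Empty}[Local hypotheses]
In this section the Banach space $X$ is arbitrary. The set $C$ is $(\xi,r_0)$ almost minimizing in $U$ and is not a singleton, and $\xi(r_0)\leq1/4$. We put $\lambda=14/5$.
\end{Empty}

\begin{Lemma}[Shortcuts]\label{shortcut}
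Suppose that:
\begin{enumerate}
\item[(A)] $B=B(x,r)$ is admissible and $a,b\in B$;
\item[(B)] $V\subset C\cap B$ is nonempty and open in $C$, and $(\clos V)\setminus V\subset\{a,b\}$.
\end{enumerate}
Then $\calH^1(V)\leq\|a-b\|+\xi(r)\,\ell(x,r)$.
\end{Lemma}

\begin{proof}
Let $C'$ be the union of $C\setminus V$ and the segment from $a$ to $b$. It is compact and agrees with $C$ outside $B$. It is connected, because a curve in $C$ that runs from a point of $C\setminus V$ to a point of $V$ reaches $\{a,b\}$ before it enters $V$. Thus $C'$ is a competitor, and
\[
(1-\xi(r))\,\ell(x,r)\leq\frac{\ell(x,r)}{1+\xi(r)}\leq\calH^1(C'\cap B)\leq\ell(x,r)-\calH^1(V)+\|a-b\|.\qedhere
\]
\end{proof}

\begin{Lemma}[Persistence of the density bound]\label{persist}
If $B(x,R)$ is admissible and $\ell(x,R)\leq\lambda R$, then $\ell(x,s)\leq\lambda s$ for all $0<s\leq R$.
\end{Lemma}

\begin{proof}
If $0<t\leq R$ and $N(x,t)\leq2$, then Lemma \ref{shortcut} with $V=C\cap\rmint B(x,t)$ gives $\ell(x,t)\leq2t+\frac14\ell(x,t)$, so $\ell(x,t)\leq\frac83t\leq\lambda t$. Now let
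\[
r=\inf\{t\in[s,R] : \ell(x,t)\leq\lambda t\}.
\]
By what precedes, $N(x,t)\geq3$ for $s<t<r$. Also $\ell(x,r)\leq\lambda r$, because $\ell(x,\cdot)$ is nondecreasing. By \eqref{eq.eil},
\[
\ell(x,s)\leq\lambda r-3(r-s)\leq\lambda s.\qedhere
\]
\end{proof}

\begin{Lemma}[Crossing a ball]\label{cross}
If $B=B(x,r)$ is admissible and $N(x,r)<\infty$, then $C$ contains a curve that meets $\rmint B$ and has both endpoints outside $B$. In particular $N(x,r)\geq2$ for every admissible ball.
\end{Lemma}

\begin{proof}
Since $\ell(x,r)>0$, every competitor has positive length in $B$. So $\{x\}$ is not a competitor, which means that there is a point $p\in C\setminus B$. Join $p$ to each other point of $C\setminus B$ by a curve in $C$. The closure of the union of $\{p\}$ and these curves is a competitor contained in $C$. It has positive length in $B$ and $C\cap\bdry B$ is finite, so it meets $\rmint B$. Hence so does one of the curves. That curve meets $\bdry B$ on its way in and again on its way out.
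\end{proof}

\begin{Theorem}\label{curve}
Suppose that $B(x_0,r_0)$ is admissible and $\ell(x_0,r_0)\leq\frac{21}{10}r_0$. Then:
\begin{enumerate}
\item[(A)] $\ell(x,r)\leq\lambda r$ for all $x\in C\cap B(x_0,r_0/4)$ and $0<r\leq3r_0/4$;
\item[(B)] for some $\rho\in(r_0/8,r_0/4)$, the set $C\cap B(x_0,\rho)$ is a curve, and it meets $\bdry B(x_0,\rho)$ exactly in its endpoints.
\end{enumerate}
\end{Theorem}

\begin{proof}
(A) We have $\ell(x,3r_0/4)\leq\ell(x_0,r_0)\leq\lambda\cdot3r_0/4$, so Lemma \ref{persist} applies.

(B) By Lemma \ref{cross}, $N(x_0,\cdot)\geq2$ on $(0,r_0)$. Since $2+\frac18>\frac{21}{10}$, inequality \eqref{eq.eil} yields $\rho\in(r_0/8,r_0/4)$ with $N(x_0,\rho)=2$. Let $B=B(x_0,\rho)$, write $C\cap\bdry B=\{a,b\}$, and let $\Gamma_0$ be the curve given by Lemma \ref{cross}. It enters $B$ at one of the points $a,b$, leaves at the other, and meets $\bdry B$ nowhere else. So $\Gamma=\Gamma_0\cap B$ is a curve with endpoints $a$ and $b$.

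Suppose there is a point $z\in(C\cap B)\setminus\Gamma$. Follow a curve in $C$ from $z$ to $a$ until it first meets $\Gamma$, at a point $y$. Before $y$ it avoids $a$ and $b$, so it stays in $\rmint B$ and is therefore disjoint from $\Gamma_0$. As $y$ is not an endpoint of $\Gamma_0$, we obtain three curves in $C$ that issue from $y$ and are otherwise disjoint. Hence $N(y,t)\geq3$ for all small $t$, and $\ell(y,t)\geq3t$ by \eqref{eq.eil}. This contradicts (A). Thus $C\cap B=\Gamma$.
\end{proof}

\section{Second differences and the regularity theorem}\label{sec.reg}

\begin{Empty}[Local hypothesis]
From now on $X$ is uniformly convex.
\end{Empty}

\begin{Lemma}[Second differences]\label{second}
Suppose that:
\begin{enumerate}
\item[(A)] $I$ is a compact interval of length $L>0$ and $\gamma:I\to X$ is continuous;
\item[(B)] $\beta$ is a Dini gauge on $(0,L]$ with mean slope $\omega$;
\item[(C)] $\|\gamma(t+h)-2\gamma(t)+\gamma(t-h)\|\leq2h\,\beta(h)$ whenever $h>0$ and $t\pm h\in I$.
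\end{enumerate}
Then $\gamma$ is $C^1$ on $I$, and for distinct $s,t\in I$,
\begin{equation}\label{eq.quot}
\left\|\gamma'(s)-\frac{\gamma(t)-\gamma(s)}{t-s}\right\|\leq\tfrac32\,\omega(|t-s|).
\end{equation}
Consequently $\|\gamma'(s)-\gamma'(t)\|\leq3\,\omega(|t-s|)$.
\end{Lemma}

\begin{proof}
For $0<|h|\leq L$ put $D_h(s)=(\gamma(s+h)-\gamma(s))/h$ on $I_h=I\cap(I-h)$. By (C), $\|D_h-D_{h/2}\|\leq\beta(|h|/2)$ on $I_h$. By \eqref{eq.dini}, the functions $D_{2^{-k}h}$ converge uniformly on $I_h$ to a continuous function $g_h$, and
\[
\|g_h-D_h\|\leq\tfrac32\,\omega(|h|).
\]
For $a,b\in I_h$ and $\tau=2^{-k}h\to0$,
\[
\int_a^bD_\tau=\frac1\tau\int_b^{b+\tau}\gamma-\frac1\tau\int_a^{a+\tau}\gamma\ \longrightarrow\ \gamma(b)-\gamma(a),
\]
so $\gamma$ is a primitive of $g_h$ on $I_h$. The intervals $I_{L/3}$ and $I_{-L/3}$ overlap and cover $I$, hence $\gamma$ is $C^1$ on $I$. Each $g_h$, being a limit of difference quotients, now equals $\gamma'$, and $h=t-s$ gives \eqref{eq.quot}. The last assertion follows because the quotient in \eqref{eq.quot} is symmetric in $s$ and $t$.
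\end{proof}

\begin{Theorem}[$C^1$ regularity]\label{main}
Let $\boldeta=1/20$. Suppose that:
\begin{enumerate}
\item[(A)] $C$ is $(\xi,r_0)$ almost minimizing in $U$ and is not a singleton;
\item[(B)] $x_0\in C$ and $B(x_0,r_0)\subset U$;
\item[(C)] $\delta_X^{-1}\circ\xi$ is a Dini gauge, with mean slope $\omega$;
\item[(D)] $(\delta_X^{-1}\circ\xi)(r_0)\leq\boldeta$;
\item[(E)] $\calH^1(C\cap B(x_0,r_0))\leq(1+\boldeta)2r_0$.
\end{enumerate}
Then $C$ coincides in $B(x_0,\boldeta r_0)$ with a $C^1$ curve $\Gamma$. In fact $\Gamma=C\cap B(x_0,\rho)$ for some $\rho\in(r_0/8,r_0/4)$, the length of $\Gamma$ is less than $r_0$, and every arclength parametrization $\gamma:I\to\Gamma$ satisfies
\begin{equation}\label{eq.osc}
\|\gamma'(s)-\gamma'(t)\|\leq3\,\omega(|s-t|),\qquad s,t\in I .
\end{equation}
\end{Theorem}

\begin{Remark}
We compare this statement with \cite[Theorem 5.5]{DLM}.
\begin{enumerate}
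\item[(A)] The estimate there is $\osc(\gamma';h)\leq\mathbf C\,\omega(\mathbf Ch)$ for a universal constant $\mathbf C$. It follows from \eqref{eq.osc} with $\mathbf C=3$.
\item[(B)] There it is also assumed that $\exp[\zeta(r_0)]\leq1+\boldeta$, where $\zeta$ is the mean slope of $\xi$. We do not need this. Singletons, which satisfy all the other hypotheses, are excluded there tacitly.
\item[(C)] The conclusion there is worded as saying that $C\cap B(x_0,\boldeta r_0)$ is a $C^1$ curve. The proof there, like ours, obtains the curve as the intersection of $C$ with a larger ball, and this is how the conclusion has to be read. Indeed, whatever the value of $\boldeta$, the curve may leave and reenter $B(x_0,\boldeta r_0)$, see \ref{example}. The literal wording is correct if the hypothesis in (B) is imposed on $\omega$ instead of $\zeta$, see Proposition \ref{radius}.
\end{enumerate}
\end{Remark}

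\begin{proof}[Proof of Theorem \ref{main}]
By (D) and \eqref{eq.quarter} we have $\xi(r_0)\leq1/4$, so Theorem \ref{curve} applies. It provides $\rho$ and the curve $\Gamma=C\cap B(x_0,\rho)$, of length at most $\lambda\rho<3r_0/4$. Let $\gamma:I\to\Gamma$ be an arclength parametrization, and let $h>0$ and $t\pm h\in I$. Then $h<3r_0/4$, so $B(\gamma(t),h)$ is admissible, and $\ell(\gamma(t),h)\leq3h$ by Theorem \ref{curve}(A).

The set $V=\gamma((t-h,t+h))$ has length $2h$ and lies in $B(\gamma(t),h)$. It is open in $\Gamma$ and contained in $\rmint B(x_0,\rho)$, hence open in $C$. Its closure adds only the points $\gamma(t\pm h)$. Lemma \ref{shortcut} therefore gives
\begin{equation}\label{eq.chord}
\|\gamma(t+h)-\gamma(t-h)\|\geq(2-3\xi(h))\,h .
\end{equation}
Thus $u=(\gamma(t+h)-\gamma(t))/h$ and $v=(\gamma(t)-\gamma(t-h))/h$, which lie in $B_X$, satisfy $\|u+v\|\geq2-4\xi(h)$. By \eqref{eq.uc},
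\[
\|\gamma(t+h)-2\gamma(t)+\gamma(t-h)\|=h\,\|u-v\|\leq2h\,\delta_X^{-1}(\xi(h)).
\]
Lemma \ref{second}, with $\beta=\delta_X^{-1}\circ\xi$, finishes the proof.
\end{proof}

\begin{Corollary}[Regularity almost everywhere]
Under hypotheses {\rm(A)} and {\rm(C)} of Theorem \ref{main}, $\calH^1$ almost every point of $C\cap U$ has a neighborhood in which $C$ coincides with a $C^1$ curve.
\end{Corollary}

\begin{proof}
Since $\calH^1(C)<\infty$, one has $\limsup_{r\to0}\ell(x,r)/(2r)\leq1$ for $\calH^1$ almost every $x\in C$ \cite[2.10.19]{Fed}. At such a point of $U$, the remaining hypotheses hold once $r_0$ is decreased.
\end{proof}

\section{Complement on balls of prescribed radius}\label{sec.radius}

\begin{Proposition}\label{radius}
In the situation of Theorem \ref{main}, if $0<r\leq\rho$ and $\omega(2r)\leq1/3$, then $C\cap B(x_0,r)$ is a subcurve of $\Gamma$. In particular, if $\exp[\omega(r_0)]\leq1+\boldeta$, then $C\cap B(x_0,\boldeta r_0)$ is itself a $C^1$ curve.
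\end{Proposition}

\begin{proof}
Translate so that $x_0=0=\gamma(0)$. By \eqref{eq.chord} and $\xi\leq1/4$ we have $\|\gamma(t)\|\geq\frac58|t|$, so $\|\gamma(t)\|>r$ when $|t|\geq2r$. For $t\in(0,2r)$ interior to $I$ and $h\downarrow0$,
\[
\gamma(t+h)=\Big(1+\frac ht\Big)\gamma(t)+h\Big(\gamma'(t)-\frac{\gamma(t)}t\Big)+o(h).
\]
By \eqref{eq.quot} it follows that $\|\gamma(t+h)\|-\|\gamma(t)\|\geq(\frac58-\frac12)h+o(h)$. Hence $\|\gamma\|$ increases on $I\cap[0,2r]$, and likewise it decreases on $I\cap[-2r,0]$. So $\{t\in I:\|\gamma(t)\|\leq r\}$ is a nondegenerate compact interval.
\end{proof}

\begin{Empty}[An example]\label{example}
Fix any $\eta>0$. In the Euclidean plane $X=\mathbb C$ we construct a set $C$ that satisfies the hypotheses of Theorem \ref{main} with $\eta$ in place of $\boldeta$, as well as $\exp[\zeta(r_0)]\leq1+\eta$, and for which $C\cap B(x_0,\eta r_0)$ is disconnected. It is a curve that makes a slow half turn at a point of the boundary of that ball.

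For $0<\sigma\leq1/4$ let $a=e^{-\pi/\sigma}$ and
\[
\theta(u)=\min\{\pi,\sigma\log^+(1/|u|)\},\qquad g(t)=\int_0^te^{i\theta(u)}\,du .
\]
Given an interval $J=[s,t]$, put $m=\max\{|s|,|t|\}$. On $J$, the quantity $|\theta(u)-\theta(m)|$ is bounded both by $\sigma|J|/a$ and by $\sigma\log(m/|u|)$. Moreover $\int_J\log^2(m/|u|)\,du\leq4|J|$, because $\log^2(m/u)$ decreases on $(0,m]$ and has mean $2$ there. Projecting on the direction $e^{i\theta(m)}$ we obtain
\begin{equation}\label{eq.spiral}
|J|-|g(t)-g(s)|\leq\frac12\int_J(\theta(u)-\theta(m))^2\,du\leq2\sigma^2|J|\min\{1,|J|/a\}.
\end{equation}
In particular $|g(t)-g(s)|\geq\frac78|J|$. Let $x_0=g(-1)$ and $r_0=|x_0|/\eta$, choose $T>1$ with $g(\pm T)\notin B(x_0,r_0)$, and put
\[
C=g([-T,T]),\qquad U=\mathbb C\setminus\{g(-T),g(T)\},\qquad\xi(r)=6\sigma^2\min\{1,3r/a\}.
\]

We check that $C$ is $(\xi,r_0)$ almost minimizing in $U$. Let $B=B(x,r)$ be admissible, and let $C'$ be a competitor, which we may take of finite length. Let $J=[s,t]$ be the smallest interval with $C\cap B\subset g(J)$, so that $2r\leq\ell(x,r)\leq|J|\leq3r$. The tails $g([-T,s))$ and $g((t,T])$ lie in $C'$ and are attached to the rest of $C'$ only at $g(s)$ and $g(t)$, respectively. A curve in $C'$ from $g(s)$ to $g(t)$ therefore avoids them, and lies in $(C'\cap B)\cup(g(J)\setminus B)$. Hence
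\[
|g(t)-g(s)|\leq\calH^1(C'\cap B)+|J|-\ell(x,r),
\]
and \eqref{eq.spiral} gives $\ell(x,r)\leq\calH^1(C'\cap B)+r\xi(r)$. As $\xi\leq1$, this forces $\calH^1(C'\cap B)\geq r$, and so $\ell(x,r)\leq(1+\xi(r))\calH^1(C'\cap B)$.

In the plane $\delta_X^{-1}(t)\leq\sqrt{8t}$, so $\delta_X^{-1}\circ\xi$ is Dini and is at most $7\sigma$. As $\sigma\to0$ we have $x_0\to-1$ and $r_0\to1/\eta$, whence
\[
\zeta(r_0)\leq6\sigma^2\Big(1+\log^+(3r_0)+\frac\pi\sigma\Big)\to0,\qquad\frac{\ell(x_0,r_0)}{2r_0}\leq\frac1{1-2\sigma^2}\to1 .
\]
For small $\sigma$, then, all the hypotheses hold and $\operatorname{Re}x_0<0$. The ball $B(x_0,\eta r_0)=B(x_0,|x_0|)$ contains $g(-1)=x_0$ and $g(0)=0$, but not $g(-a)=a$. So its intersection with $C$ is disconnected.
\end{Empty}

\end{document}
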